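# Black Hole Entropy as the Minimum of the Holographic Entropy Functional in DGP Brane Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic entanglement entropy is a minimum over surfaces. To identify it with the entropy of a braneworld black hole, one must show that the entropy functional takes the right value on the horizon, and also that no other surface gives less. We establish the first property for rotating black holes with an Einstein bulk and an arbitrary covariant action on the brane.

We then turn to minimality for DGP and $f(R)$ branes. An integral identity expresses the second variation of the functional as a sum of non-negative terms, given the null energy condition, a barrier far from the horizon, and one inequality on the mean curvature of the brane. In the five-dimensional DGP model this inequality is the no-ghost condition for the brane-bending mode. The horizon is then a strict local minimum, for static black holes without symmetry and for circular rotating ones.

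For spherical and equal-spin black holes whose brane area grows outward, the minimum is global. Their entropy equals the maximin holographic entanglement entropy.

## I. INTRODUCTION

Gravity assigns entropy to surfaces in two ways. A black hole has an entropy fixed by its horizon, which can be read off from the Euclidean action or from a Noether charge [1–3]. In holography, entanglement entropy is found by varying a surface and selecting the one of least area [4,5]. Braneworlds allow the two to be compared in one geometry, and agreement has been found for de Sitter and black hole horizons on the brane [6].

The most general comparison with gravity on the brane is due to Kanai [7]. For the Dvali–Gabadadze–Porrati (DGP) model [8] and its Lovelock and $f(R)$ versions, that work shows that the Euclidean entropy of a stationary black hole equals the holographic functional evaluated on the horizon. It leaves other brane actions open. It also contrasts this result with a mismatch reported for rotating Randall–Sundrum (RS II) solutions [9].

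Reference [7] does not ask whether the holographic prescription actually selects the horizon. Without a brane, this follows from the focusing of light rays [5]; Proposition 5.1 of Ref. [10] is a static version. With a DGP term that argument fails, because the energy condition constrains only a sum of the intrinsic and extrinsic curvatures of the brane. The horizon can indeed lose. In explicit black string and cone geometries it is minimal for positive DGP couplings, while smaller surfaces can appear for negative ones [11,12]. We know of no minimality result for a general class of DGP black holes.

In this work we prove three results, none of which needs an explicit metric.

1. The equality of Ref. [7] holds for every covariant brane action, and the horizon is always extremal.
2. For DGP and $f(R)$ branes obeying conditions (A1)–(A3) below, the horizon is a strict local minimum.
3. Under a further symmetry and monotonicity condition (A4), it is the global minimum, and $S_{\rm BH}$ equals the maximin entropy.

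The first result adapts the Noether charge method of Iyer and Wald [3]. The second and third are the main results. They rest on an identity that couples the weighted Reilly formula of Li and Xia [13] in the bulk to a second such formula on the brane. The use of Reilly-type formulas in the presence of horizons comes from Refs. [13,14], and a related positivity of kinetic energy appears in Ref. [15].

Section II reviews the two entropies. Sections III, IV and V prove the three results in turn, and Sec. VI discusses their limits. Table I lists the notation.

| Space | Dimension | Metric | Unit normal | Meaning |
|---|---|---|---|---|
| $M_n$ | $n\ge4$ | $g$ | | bulk |
| $M_{n-1}$ | $n-1$ | $q$ | $\nu$ (outward) | brane |
| $\Sigma$ | $n-1$ | $h$ | $u$ | exterior time slice |
| $B$ | $n-2$ | $\gamma$ | $\nu$ | brane at fixed time |
| $\Gamma,\ W,\ X$ | $n-2$ | induced | $r$ | horizon, outer wall, trial surface |
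| $\partial\Gamma,\ \partial W,\ \partial X$ | $n-3$ | induced | $e$ (in $B$) | their edges on the brane |

TABLE I. Notation. Volume elements are left implicit.

## II. REVIEW OF BLACK HOLE ENTROPY FROM THE EUCLIDEAN ACTION

We take the bulk to be mirror symmetric and keep one side, so that $G=G_n/2$. The action is

$$
I=\frac1{16\pi G}\int_{M_n}(R-2\Lambda)+\int_{M_{n-1}}\Big(\frac{K}{8\pi G}+L_B\Big)+I_\infty . \tag{1}
$$

Here $L_B$ is any covariant scalar built from $q$, its curvature, tensor matter fields on the brane, and finitely many derivatives of these. Let $T^{\mu\nu}=(2/\sqrt{-q})\,\delta\!\int\! L_B/\delta q_{\mu\nu}$, including the gravitational terms. The field equations are the matter equations together with

$$
R_{MN}=\frac{2\Lambda}{n-2}g_{MN},\qquad K_{\mu\nu}-Kq_{\mu\nu}=8\pi G\,T_{\mu\nu}. \tag{2}
$$

We consider smooth solutions with a bifurcate Killing horizon. Its generator $\xi$ is tangent to the brane and preserves all fields, the surface gravity is $\kappa>0$, and the bifurcation surface $\Gamma$ is compact. The exterior is cut off at a wall $W$. With period $\beta_0=2\pi/\kappa$, the Euclidean action is $I_E=-\beta_0\mathbb L$, where $\mathbb L$ is the Lorentzian action per unit Killing time. As in Ref. [7],

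$$
S_{\rm BH}=-(I_E-I'_\infty), \tag{3}
$$

where $I'_\infty$ collects all surface terms at the wall.

### A. Holographic entanglement entropy

The replica method assigns to a surface $X$ ending on the brane the functional [16,17]

$$
\mathcal S[X]=\frac{|X|}{4G}-2\pi\int_{\partial X}\mathcal E^{\mu\nu\rho\sigma}b_{\mu\nu}b_{\rho\sigma}+\cdots . \tag{4}
$$

Here $b$ is the binormal of $\partial X$ in the brane, and $\mathcal E^{\mu\nu\rho\sigma}$ is the variational derivative of $L_B$ with respect to the Riemann tensor. We use two known properties of the omitted terms [16]. They are covariant, and each contains a factor of nonzero weight under boosts of the normal plane, such as an extrinsic curvature.

For DGP and $f(R)$ branes the omitted terms are absent:

$$
4G\,\mathcal S[X]=|X|+\int_{\partial X}\ell . \tag{5}
$$

In the DGP model $\ell=G/G_{n-1}$ is the crossover length. For a brane Lagrangian $\frac12f(R)$ it is the function $\ell=8\pi Gf'(R)$.

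The entanglement entropy between the two sides of the black hole is given by the maximin prescription [5],

$$
S_{\rm HEE}=\sup_{\text{Cauchy slices}}\ \inf_X\ \mathcal S[X]. \tag{6}
$$

The slices are smooth, spacelike and anchored at the two walls. We call $X$ *admissible* if it is smooth, transverse to the brane, and bounds a region of the slice containing the left wall but not the right one. The infimum runs over admissible $X$ of any topology.

## III. EQUALITY OF GRAVITATIONAL ENTROPY AND THE ENTROPY FUNCTIONAL FOR GENERAL BRANE ACTIONS

**Result 1.** *For every $L_B$ and every solution as in Sec. II, $\Gamma$ is an extremal surface of $\mathcal S$, and $S_{\rm BH}=\mathcal S[\Gamma]$.*

On $\Gamma$, the flow of $\xi$ acts as a boost of the normal plane. The brane normal $\nu$ is invariant, so it is tangent to $\Gamma$. We may therefore choose $\Sigma$ orthogonal to the brane. Put $N=-u\cdot\xi$.

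The bulk equation and the Killing identity give $(R-2\Lambda)\xi^M=2\nabla_N\nabla^M\xi^N$. By Stokes' theorem,

$$
\frac1{16\pi G}\int_\Sigma N(R-2\Lambda)=-\frac1{8\pi G}\oint_{\partial\Sigma}m\cdot\nabla_u\xi ,
$$

with $m$ the outward normal. The horizon contributes $\kappa|\Gamma|/8\pi G$. On the brane, $\nu\cdot\nabla_u\xi=-K_{\mu\nu}u^\mu\xi^\nu$. Adding the brane terms of Eq. (1) and using the junction condition, the total integral over $B$ is

$$
\int_B\Big[\frac{(K_{\mu\nu}-Kq_{\mu\nu})u^\mu\xi^\nu}{8\pi G}+NL_B\Big]=\int_Bu_\mu\big(T^{\mu\nu}\xi_\nu-\xi^\mu L_B\big). \tag{7}
$$

We now apply the Noether identity of Ref. [3] to $L_B$ alone. It does not require the metric equation of $L_B$. When the matter equations hold and $\xi$ preserves the fields, it reads

$$
T^{\mu\nu}\xi_\nu-\xi^\mu L_B=D_\nu\mathcal Q^{\mu\nu},\qquad 
\mathcal Q^{\mu\nu}=-2\mathcal E^{\mu\nu\rho\sigma}D_\rho\xi_\sigma+\mathcal W^{\mu\nu\rho}\xi_\rho ,
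$$

with $\mathcal W$ a local tensor. Thus Eq. (7) is a pure edge term. On $\partial\Gamma$ we have $\xi=0$ and $D_\rho\xi_\sigma=\kappa b_{\rho\sigma}$, where $b_{\rho\sigma}=e_\rho u_\sigma-u_\rho e_\sigma$ and $e$ points into the exterior. The contribution of $\partial\Gamma$ is therefore $-u_\mu e_\nu\mathcal Q^{\mu\nu}=-\kappa\,\mathcal E^{\mu\nu\rho\sigma}b_{\mu\nu}b_{\rho\sigma}$. Multiplying by $\beta_0$,

$$
S_{\rm BH}=\frac{|\Gamma|}{4G}-2\pi\int_{\partial\Gamma}\mathcal E^{\mu\nu\rho\sigma}b_{\mu\nu}b_{\rho\sigma}. \tag{8}
$$

Invariant quantities of nonzero boost weight vanish on $\Gamma$, so Eq. (8) equals $\mathcal S[\Gamma]$. The first variation of $\mathcal S$ at $\Gamma$ is also boost invariant. The boost rescales the two null normals by $e^{\pm\kappa t}$, so this variation vanishes. This proves Result 1.

If the two sides of the brane differ, one sums the bulk terms over both, and the proof is unchanged.

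The case $L_B=-\sigma$ is the RS II model. There Eq. (2) gives $K_{\mu\nu}\propto q_{\mu\nu}$, so the brane term $K_{\mu\nu}u^\mu N^\nu$ containing the shift vector vanishes. With an Einstein bulk, no angular momentum term of the kind reported in Refs. [7,9] is left on the brane.

## IV. LOCAL MINIMALITY OF THE HORIZON IN DGP AND $f(R)$ BRANEWORLDS

From now on the functional is Eq. (5), and brane matter is minimally coupled. The metric is

$$
ds^2=-N^2dt^2+h_{ij}(dx^i+N^idt)(dx^j+N^jdt),\qquad N^i=\omega^I\zeta_I^i . \tag{9}
$$

The $\zeta_I$ are commuting rotational Killing fields, tangent to $B$, $\Gamma$ and $W$, which preserve $N$, $\omega^I$ and $\ell$. This is the form taken by circular rotating black holes. In the static case there are no $\zeta_I$, and no spatial symmetry is assumed. "Invariant" means invariant under the $\zeta_I$.

The slice $\Sigma$ is compact and connected, with boundary $\Gamma\cup B\cup W$. The surfaces $\Gamma$ and $B$ are connected, $W$ is disjoint from $\Gamma$ and transverse to $B$, and $N>0$ off $\Gamma$. Reflection in $\Gamma$ gives the smooth two-sided slice $\tilde\Sigma$. On it $h$ and $\ell$ are even and $N$ is odd, with $|\nabla N|=\kappa$ on $\Gamma$.

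Let $\mathrm{II}$ be the second fundamental form of $B$ in $\Sigma$, and $H_B$ its trace. For a surface $X$ with normal $r$, define

$$
H=\operatorname{div}r,\qquad r=\sin\theta\,e-\cos\theta\,\nu,\qquad \chi=\operatorname{div}_B(\ell e).
$$

Thus $\theta\in(0,\pi)$ is the contact angle, and $\chi$ is the weighted expansion of $\partial X$ in the brane. Under a displacement $V$ tangent to the brane,

$$
4G\,\delta\mathcal S=\int_XH\,V\!\cdot r+\int_{\partial X}(\cos\theta+\chi)\,V\!\cdot e. \tag{10}
$$

We assume the following.

**(A1)** The bulk Ricci tensor is non-negative on null vectors, as it is for Eq. (2). Brane matter obeys the null energy condition.

**(A2)** $\ell>0$ and $Z:=H_B+\varepsilon\ge0$, where

$$
\varepsilon=\frac{n-2}{(n-3)\ell}\quad\text{(DGP)},\qquad \varepsilon=0\quad(f(R)).
$$

**(A3)** With respect to its outward normal, the wall has $H>0$, $\theta\le\pi/2$ and $\chi>0$.

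For $n=5$, the quantity $2\ell Z=3+2\ell H_B$ is the coefficient of the time derivatives of the DGP brane-bending mode in the decoupling limit [18]. It equals $3$ on a flat brane and $-3$ on the self-accelerating solution. This interpretation is not used below. Condition (A3) says that the wall is untrapped. If a noncompact exterior is exhausted by such walls, our results apply to all its compact surfaces.

**Result 2.** *Under (A1)–(A3), $\Gamma$ has a neighborhood in $\tilde\Sigma$ in which every admissible $X\neq\Gamma$ satisfies $\mathcal S[X]>\mathcal S[\Gamma]$.*

### A. The energy condition on the slice

Define

$$
\begin{aligned}
U&=\mathrm{Ric}[h]+\frac{(\Delta N)h-\nabla^2N}{N},\\
U_B&=\mathrm{II}-\frac{\partial_\nu N}{N}\gamma+\ell\,U_\gamma-\nabla_B^2\ell+\frac{\nabla_B\ell\cdot\nabla_BN}{N}\gamma ,
\end{aligned}
$$

where $U_\gamma$ is the tensor $U$ formed from $\gamma$ and $N|_B$. We claim that

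$$
U(v,v)\ge0,\qquad U_B(v,v)\ge0\qquad\text{for all } v\perp\zeta_I. \tag{11}
$$

Take $|v|=1$. The extrinsic curvature of $\Sigma$ is $k_{ij}=-N^{-1}\zeta_{I(i}\nabla_{j)}\omega^I$. It is traceless, with $k(v,v)=0$ and $kv=-(2N)^{-1}v(\omega^I)\zeta_I$. Stationarity gives

$$
(\mathcal L_uk)(v,v)=-2N^{-1}v(\omega^I)\,k(\zeta_I,v)=4|kv|^2 .
$$

The ADM decomposition of the Ricci tensor then yields

$$
R(u,u)+R(v,v)=U(v,v)-\big(|k|^2-2|kv|^2\big). \tag{12}
$$

The bracket is the squared norm of the part of $k$ orthogonal to $v$. The left side is the average of $R_{MN}l^Ml^N$ over the null vectors $l=u\pm v$. This proves the first inequality.

On the brane, the junction condition and (A1) give

$$
(K_{\mu\nu}+\ell\,{}^{(n-1)}\!R_{\mu\nu}-D_\mu D_\nu\ell)\,l^\mu l^\nu\ge0 .
$$

Average over $l=u\pm v$ and apply Eq. (12) to the brane metric. The remaining components are

$$
K(u,u)=-\frac{\partial_\nu N}{N},\quad K(v,v)=\mathrm{II}(v,v),\quad D^2\ell(u,u)=-\frac{\nabla_B\ell\cdot\nabla_BN}{N},\quad D^2\ell(v,v)=\nabla_B^2\ell(v,v).
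$$

This gives the second inequality.

We also need some facts at the horizon. Since $N$ is odd and $\kappa$ is constant, $\nabla^2N=0$ on $\Gamma$. Hence $\nabla^2N/N$ is smooth. The Ricci identity gives $U(\nabla N,\cdot)=N(\operatorname{div}-d\operatorname{tr})(\nabla^2N/N)$, which vanishes on $\Gamma$. The same holds for $U_\gamma$. Together with l'Hôpital's rule, this gives on $\Gamma$ and $\partial\Gamma$

$$
\begin{gathered}
\operatorname{tr}_\Gamma\frac{\nabla^2N}{N}=-\mathrm{Ric}[h](r,r),\qquad 
\operatorname{tr}_{\partial\Gamma}\frac{\nabla_B^2N}{N}=-\mathrm{Ric}[\gamma](e,e),\\
\frac{\partial_\nu N}{N}=\mathrm{II}(e,e),\qquad 
\frac{\nabla_B\ell\cdot\nabla_BN}{N}=\nabla_B^2\ell(e,e).
\end{gathered} \tag{13}
$$

In particular, $U(r,r)=U_B(e,e)=0$ there.

### B. An integral identity

For a smooth function $\varphi$, put

$$
Y=N\nabla(\varphi/N),\qquad P=\nabla^2\varphi-\varphi\,\frac{\nabla^2N}{N},\qquad p=\operatorname{tr}P .
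$$

Let $Y_B$ and $P_B$ be the same objects formed intrinsically on $B$. Put $x=\operatorname{tr}P_B$ and $y=Y\cdot\nu$. Direct differentiation and the Ricci identity give

$$
\nabla_iY_j=P_{ij}-Y_i\nabla_j\ln N,\qquad \operatorname{div}(NY)=Np,\qquad \operatorname{div}P-\nabla p=U(Y,\cdot).
$$

The symmetric part of $\nabla(NY)$ is therefore $NP$, and

$$
\operatorname{div}\big[N(P-ph)Y\big]=N\big[|P|^2-p^2+U(Y,Y)\big]. \tag{14}
$$

This is the Li–Xia formula [13] in divergence form.

Write $\widehat{\mathrm{II}}=\mathrm{II}-N^{-1}(\partial_\nu N)\gamma$. On $B$ we have

$$
\operatorname{tr}_BP=x+H_By,\qquad P(Y_B,\nu)=Y_B\cdot\nabla y-\widehat{\mathrm{II}}(Y_B,Y_B).
$$

So the flux of Eq. (14) through the brane is

$$
N(P-ph)(Y,\nu)=\operatorname{div}_B(NyY_B)-N\big[2xy+H_By^2+\widehat{\mathrm{II}}(Y_B,Y_B)\big]. \tag{15}
$$

Next apply Eq. (14) on $B$, with the weight $\ell$. We use

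$$
\operatorname{div}_B[N(Y_B\cdot\nabla\ell)Y_B]=N\big[xY_B\cdot\nabla\ell+\nabla_B^2\ell(Y_B,Y_B)+P_B(Y_B,\nabla\ell)-|Y_B|^2\nabla_B\ell\cdot\nabla_B\ln N\big]
$$

to obtain

$$
\begin{aligned}
&\operatorname{div}_B\big[\ell N(P_B-x\gamma)Y_B-N(Y_B\cdot\nabla\ell)Y_B\big]\\
&\qquad=N\big[\ell(|P_B|^2-x^2)-2xY_B\cdot\nabla\ell+(U_B-\widehat{\mathrm{II}})(Y_B,Y_B)\big].
\end{aligned} \tag{16}
$$

Let $\Omega\subset\Sigma$ be bounded by part of $B$, by $W$, and by an inner surface. We call the last two the *ends* of $\Omega$. Integrate Eqs. (14) and (16) and add them. The terms in $\widehat{\mathrm{II}}$ cancel, leaving

$$
\begin{aligned}
&\int_\Omega N\big[|P|^2-p^2+U(Y,Y)\big]\\
&\quad+\int_{B\cap\Omega}N\big[\ell(|P_B|^2-x^2)+2x(y-Y_B\cdot\nabla\ell)+H_By^2+U_B(Y_B,Y_B)\big]=\sum_{\rm ends}\mathcal B_X .
\end{aligned} \tag{17}
$$

With $r$ and $e$ pointing out of $\Omega$,

$$
\mathcal B_X=\int_XN(P-ph)(Y,r)+\int_{\partial X}N\big[\ell(P_B-x\gamma)(Y_B,e)+(y-Y_B\cdot\nabla\ell)\,Y_B\cdot e\big].
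$$

We need two kinds of end.

*An end with $N>0$ and $\varphi/N$ constant.* Here $Y=Y_rr$, $\operatorname{tr}_XP=HY_r$ and $y=-Y_e\cot\theta$, where $Y_e=Y\cdot e$. Hence

$$
\mathcal B_X=-\int_XNHY_r^2-\int_{\partial X}N(\cot\theta+\chi)Y_e^2. \tag{18}
$$

*The horizon, with $\varphi=z$.* Let $r$ and $e$ now point into $\Sigma$. Then $NY\to-\kappa zr$ and $NY_B\to-\kappa ze$, so

$$
\mathcal B_\Gamma=-\kappa\int_\Gamma z\operatorname{tr}_\Gamma P+\kappa\int_{\partial\Gamma}z\big(y-Y_B\cdot\nabla\ell-\ell\operatorname{tr}_{\partial\Gamma}P_B\big).
$$

Both $\Gamma$ and $\partial\Gamma$ are totally geodesic, in $\Sigma$ and $B$ respectively. Equation (13) then gives

$$
\mathcal B_\Gamma=\kappa\,\mathcal I(z),\qquad \mathcal I(z):=\int_\Gamma z\,Lz+\int_{\partial\Gamma}z\,L_\partial z, \tag{19}
$$

where

$$
\begin{aligned}
Lz&=-\Delta_\Gamma z-\mathrm{Ric}[h](r,r)z,\\
L_\partial z&=-\operatorname{div}_{\partial\Gamma}(\ell\nabla z)+\partial_\nu z-\big(\mathrm{II}+\ell\,\mathrm{Ric}[\gamma]-\nabla_B^2\ell\big)(e,e)\,z .
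\end{aligned}
$$

These are the linearizations of $H$ and $\cos\theta+\chi$ under the displacement $zr$. By Eq. (10), $\mathcal I$ is the second variation of $4G\mathcal S$.

### C. The choice of $\varphi$

We remove the negative terms of Eq. (17) by solving

$$
p=0\ \text{ in }\Omega,\qquad x=\varepsilon y\ \text{ on }B,\qquad \varphi=0\ \text{ on }W, \tag{20}
$$

with prescribed smooth values on the inner end.

Let $P_B^\circ$ be the traceless part of $P_B$, so that

$$
|P_B|^2-x^2=|P_B^\circ|^2-\tfrac{n-3}{n-2}x^2 .
$$

For DGP, $\nabla\ell=0$, and the terms containing $x$ add up to $-\varepsilon y^2+2\varepsilon y^2=\varepsilon y^2$. For $f(R)$ they vanish. In both cases Eq. (17) becomes

$$
\boxed{\ \int_\Omega N\big[|P|^2+U(Y,Y)\big]+\int_{B\cap\Omega}N\big[\ell|P_B^\circ|^2+Zy^2+U_B(Y_B,Y_B)\big]=\sum_{\rm ends}\mathcal B_X .\ } \tag{21}
$$

We check that a solution exists and is regular enough.

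*Existence.* Equation (20) has smooth coefficients. For $\varepsilon>0$ it is the Euler–Lagrange system of

$$
\varepsilon\int_\Omega\Big(|\nabla\varphi|^2+\frac{\Delta N}{N}\varphi^2\Big)+\int_{B\cap\Omega}\Big(|\nabla_B\varphi|^2+\frac{\Delta_BN-\varepsilon\,\partial_\nu N}{N}\varphi^2\Big).
$$

For $\varphi$ vanishing near the ends, this form equals $\varepsilon\int|Y|^2+\int_B|Y_B|^2$. By Fatou's lemma it is at least that large for all $H^1$ functions with $H^1$ trace on $B$ that vanish on the ends. A null vector is therefore a multiple of $N$, and it is zero because it vanishes on $W$. The Fredholm alternative gives a unique weak solution. For $\varepsilon=0$, the same argument solves the problem first on $B$ and then in $\Omega$.

*Regularity.* The boundary values lie in $H^1(\partial\Omega)$, so $\partial_\nu\varphi\in L^2$ by Nečas' theorem [19]. The brane equation then gives $\varphi|_B\in H^2$.

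Subtract a smooth function with the given values on the ends. The remaining data on $B$ extend to an $H^2$ function along a vector field tangent to the ends. All edge angles are less than $\pi$, so the $H^2$ estimate for the Dirichlet problem on convex domains [20] gives $\varphi\in H^2(\Omega)$.

Odd reflection of the remainder across the ends, followed by mollification, approximates $\varphi$ in $H^2(\Omega)$ and $H^2(B)$ by smooth functions with the same end values. Every term of Eqs. (17)–(19) is continuous in these norms. Near $\Gamma$ this uses $U(r,r)=U_B(e,e)=0$. Hence Eq. (21) holds for the solution.

If $\Omega$ and the data are invariant, uniqueness makes $\varphi$ invariant. Then $Y\perp\zeta_I$, and the left side of Eq. (21) is non-negative by Eq. (11) and (A2).

Moreover $\mathcal B_W<0$ unless $\varphi\equiv0$. Indeed, by Eq. (18) and (A3), $\mathcal B_W\le0$, and equality forces $\varphi=\partial_r\varphi=0$ on $W$. Unique continuation then gives $\varphi\equiv0$.

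### D. Minimality

Take $\Omega=\Sigma$. For every smooth invariant $z\ne0$, Eqs. (19) and (21) give

$$
\kappa\,\mathcal I(z)\ge-\mathcal B_W>0. \tag{22}
$$

Now minimize $\mathcal I(z)/(\int_\Gamma z^2+\int_{\partial\Gamma}z^2)$ over all $z$, invariant or not. The lowest eigenvalue $\lambda$ has a smooth non-negative eigenfunction, with $Lz=\lambda z$ and $L_\partial z=\lambda z$. It is positive by the maximum principle and Hopf's lemma. Averaging over the rotations makes it invariant, so Eq. (22) gives $\lambda>0$.

Flow $\Gamma$ along a vector field that is tangent to $B$ and equals $zr$ on $\Gamma$. The leaves $X_\tau$ foliate a neighborhood of $\Gamma$. On them, both $H$ and $\cos\theta+\chi$ equal $\lambda z\tau+O(\tau^2)$, so both have the sign of $\tau$ for small $\tau$.

We use the leaves as a calibration, as in the bit-thread method [21]. Their normals satisfy

$$
\operatorname{div}r=H,\qquad \operatorname{div}_B(\ell e)-r\cdot\nu=\cos\theta+\chi .
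$$

Let $E$ and $E_0$ be the regions to the left of $X$ and $\Gamma$. The flux of $r$ through $X$ is at most $|X|$, and that of $\ell e$ through $\partial X$ is at most $\int_{\partial X}\ell$. Both bounds are equalities on $\Gamma$. The divergence theorem gives

$$
4G\big(\mathcal S[X]-\mathcal S[\Gamma]\big)\ge\int_{\tilde\Sigma}(1_E-1_{E_0})H+\int_B(1_E-1_{E_0})(\cos\theta+\chi). \tag{23}
$$

Both integrands are non-negative, and the first integral is positive if $X\ne\Gamma$. This proves Result 2.

## V. EQUALITY OF GRAVITATIONAL ENTROPY AND THE MINIMIZED HOLOGRAPHIC ENTANGLEMENT ENTROPY

We now compare the horizon with distant surfaces. We add one assumption.

**(A4)** $\Sigma\cong[0,1]\times D^{n-2}$, with $\Gamma$ and $W$ the two end discs and $B=[0,1]\times S^{n-3}$. A compact group of isometries, containing the rotations $\zeta_I$ and preserving $N$ and $\ell$, acts linearly on the disc and transitively on its boundary. The integral $\mathcal A(s)$ of $\ell$ over the brane orbit at distance $s$ from the horizon is non-decreasing in $s$.

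This symmetry is that of a spherical black hole localized on the brane, and of one with equal spins in even $n$. The bulk metric may depend on two coordinates in any way compatible with (A1)–(A3). In the DGP model, the last condition says that the area of the brane spheres does not decrease outward.

**Result 3.** *Under (A1)–(A4), every admissible $X\subset\tilde\Sigma$ satisfies $\mathcal S[X]\ge\mathcal S[\Gamma]$, whatever its symmetry or topology. Consequently $S_{\rm HEE}=\mathcal S[\Gamma]$, which is $S_{\rm BH}$ by Result 1.*

### A. Absence of trapped surfaces

The following statement needs only (A1)–(A3).

> There is no smooth invariant surface $X$ that separates $\Gamma$ from $W$, is disjoint from both and transverse to $B$, and satisfies
> $$H\le0,\qquad \cot\theta+\chi\le0 \tag{24}$$
> with $r$ pointing toward $W$.

Suppose there were. Let $\Omega$ be the region between $X$ and $W$, and solve Eq. (20) with $\varphi=N$ on $X$. The outward normal of $\Omega$ on $X$ is $-r$. Reversing the normal changes the signs of $H$, $\cot\theta$ and $\chi$, so Eq. (18) gives $\mathcal B_X\le0$. Since $\mathcal B_W<0$, the right side of Eq. (21) is negative. Its left side is non-negative, a contradiction.

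An extremal surface has $H=0$ and $\cos\theta=-\chi$. For such a surface,

$$
\cot\theta+\chi=\chi\Big(1-\frac1{\sin\theta}\Big). \tag{25}
$$

So no invariant extremal surface of this kind has $\chi\ge0$ along its whole edge.

### B. Reduction to a shortest curve

Given an admissible $X$, approximate the indicator function of its left side by smooth functions $0\le w\le1$. They can be chosen so that

$$
\mathcal T(w)=\int_{\tilde\Sigma}|\nabla w|+\int_B\ell\,|\nabla_Bw|
$$

tends to $4G\mathcal S[X]$. By convexity, averaging $w$ over the group does not increase $\mathcal T$. By the coarea formula and Sard's theorem, some regular level set of the average has $4G\mathcal S\le\mathcal T(w)$.

The orbit space of $\tilde\Sigma$ is a rectangle. Its sides are the two walls, the brane and the symmetry axis. The level set separates the walls, so it contains a curve $c$ from the brane to the axis. Let $s_0$ be the starting point of $c$, and let $\mathcal V$ be the orbit volume. Then

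$$
\inf_X4G\,\mathcal S[X]\ge C_*:=\inf_c\Big[\mathcal A(|s_0|)+\int_c\mathcal V\,dl\Big]. \tag{26}
$$

Collapsing the axis to a point makes the rectangle a compact length space for $\mathcal V\,dl$. Hence $C_*$ is attained by a simple curve $c$. It has the following properties.

1. *It can be taken to avoid the walls.* By (A3), a collar of each wall is foliated by symmetric surfaces with $H>0$ and $\cos\theta+\chi>0$. The argument for Eq. (23) shows that cutting $c$ off along a leaf does not increase its cost.

2. *It can be taken to lie in the right half.* Folding across $\Gamma$ preserves the cost.

3. *Away from the axis it is $C^1$, and it is a geodesic off the brane.* This is the regularity of shortest paths in a manifold with boundary [22].

4. *The hypersurface it generates is smooth at the axis.* The averaging argument, applied in a small symmetric ball, shows that this hypersurface is locally area minimizing (compare Ref. [23]). A tangent cone at the axis is a cone over parallels of the unit sphere, and only the equator is minimal. The cone is therefore a hyperplane, and De Giorgi's regularity theorem applies [24].

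5. *At its starting point, $\cos\theta=-\chi=-\mathcal A'/\mathcal V\le0$.* This follows by moving the endpoint in both directions. It also holds if $c$ starts tangent to the brane.

### C. The shortest curve has the entropy of the horizon

Suppose that $C_*<4G\mathcal S[\Gamma]$.

First, $c$ cannot meet $\Gamma$. If it did so off the brane, the strong maximum principle would make it contain all of $\Gamma$. Its cost would then be at least $4G\mathcal S[\Gamma]$, because $\mathcal A(s_0)\ge\mathcal A(0)$. If it met $\Gamma$ on the brane, we could start it there at no extra cost. Property 5 with $\chi=0$ would then make it tangent to $\Gamma$, and hence equal to $\Gamma$.

Let $s_1$ be the last point at which $c$ touches the brane. Then $s_1\ge s_0$, since otherwise starting at $s_1$ would be cheaper. The part $c_1$ after this point generates a smooth minimal hypersurface $X$. There are two cases.

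*Case 1: $c_1$ is transverse to the brane.* Since $c$ is $C^1$, this can happen only at its starting point. Property 5 and Eq. (25) show that $X$ satisfies Eq. (24), which is impossible.

*Case 2: $c_1$ is tangent to the brane.* We first show that it leaves toward increasing $s$. If $s_1=s_0$, this is property 5.

Let $s_1>s_0$, and suppose that $c_1$ leaves toward decreasing $s$. The region between $c_1$ and $\Gamma$ then has a cusp at $s_1$, opening toward decreasing $s$. The earlier part of $c$ lies in this region, because it starts at $s_0<s_1$ and cannot cross $c_1$. It must reach $s_1$ through the cusp, moving toward increasing $s$. This contradicts $c\in C^1$.

Thus $\theta=\pi$ on $\partial X$. Extend the geometry slightly past $B$, and move $X$ toward $W$ by a distance $\delta$ in the optical metric $h/N^2$. The normal speed is $N$. With $A$ the second fundamental form, the variation of the mean curvature gives the standard monotonicity [25]

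$$
\partial_\delta\Big(\frac HN\Big)=-|A|^2-U(r,r)\le0 .
$$

Near the edge, the trajectories leave $\Sigma$ almost normally to $B$. So any point of the displaced surface that lies in $\Sigma$ has stayed in $\Sigma$, and $H\le0$ there.

By Sard's theorem, the displaced surface meets $B$ transversally for almost every small $\delta$. As $\delta\to0$, its contact angle tends to $\pi$. Hence $\cot\theta\to-\infty$, while $\chi$ stays bounded. Equation (24) holds again, which is impossible.

Therefore $C_*\ge4G\mathcal S[\Gamma]$, and Eq. (26) proves the first statement of Result 3.

Finally, every Cauchy slice cuts a complete null branch of the Killing horizon in an admissible surface. The induced metric and $\ell$ are constant along the generators, so this cut has entropy $\mathcal S[\Gamma]$. The infimum in Eq. (6) is thus at most $\mathcal S[\Gamma]$ on every slice, and it equals $\mathcal S[\Gamma]$ on $\tilde\Sigma$. Hence

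$$
S_{\rm HEE}=\frac{|\Gamma|}{4G}+\frac1{4G}\int_{\partial\Gamma}\ell=S_{\rm BH}. \tag{27}
$$

### D. An example

Conditions (A1)–(A4) can hold even when light rays on the brane defocus. Take the Schwarzschild–Tangherlini metric with $N^2=1-(\rho_h/\rho)^{n-3}$. Keep the cone of polar angle $\vartheta\le\vartheta_0<\pi/2$, put the wall at constant $\rho$, and define the DGP brane matter by Eq. (2).

Conditions (A2)–(A4) are immediate. The tensor $U_B$ is diagonal. It vanishes in the radial direction, and in an angular direction

$$
U_B=\frac{\cot\vartheta_0}{\rho}+\frac{\ell}{\rho^2}\Big[(n-4)\cot^2\vartheta_0-\frac{n-1}2\Big(\frac{\rho_h}{\rho}\Big)^{n-3}\Big].
$$

So (A1) holds whenever $\rho_h\cot\vartheta_0\ge(n-1)\ell/2$. The bracket is proportional to the null Ricci curvature of the brane. It is negative near the horizon when $\vartheta_0$ is close to $\pi/2$.

## VI. CONCLUSION AND DISCUSSION

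We have extended the equality of Ref. [7] from three brane actions to all covariant ones, including the RS II model. For DGP and $f(R)$ branes we have also addressed the minimization that defines holographic entanglement entropy. The horizon is a strict local minimum under (A1)–(A3). With (A4) it is the global minimum, and Eq. (27) holds.

Stationarity alone does not suffice, as two examples show.

- If $\ell<0$ somewhere on $\partial\Gamma$, take a displacement with wave number $j$ along the edge that decays over a depth $1/j$. Its bulk contribution to $\mathcal I$ is $O(j)$, while its edge contribution is negative and of order $j^2$. The horizon is then not a local minimum. This agrees with the problems found for negative couplings in Ref. [12].
- For a de Sitter brane enclosing a flat bulk, (A1) and (A2) hold but there is no wall satisfying (A3). The horizon is the equatorial disc of a ball, and every parallel disc has smaller entropy. Such behavior of de Sitter horizons is well known.

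Several questions remain open. We have not shown that $Z\ge0$ is necessary, and we have not proved minimality for Lovelock branes or for a higher-curvature bulk. We also have not proved global minimality without (A4). The obstruction is visible in Eq. (25): the integral identity controls $\cot\theta+\chi$, while extremality involves $\cos\theta+\chi$. Without (A4), Sec. V A still shows that any invariant extremal surface enclosing the horizon, disjoint from it and transverse to the brane, must have an edge that contracts outward somewhere.
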